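\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pu}{\mathcal{P}}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[First order algebraic difference equations]{Meromorphic solutions of first order algebraic difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an admissible meromorphic solution of an arbitrary algebraic equation
\begin{equation}
P(z,f(z),f(z+1))=0 \tag{\dag}
\end{equation}
is a rational function of a solution of one of three reduced equations: an explicit equation $g(z\pm1)=R(z,g(z))$, a monomial equation, or an affine equation on an elliptic curve. Nothing is assumed about the degrees of $P$ or the growth of $f$. We also prove that every explicit equation with rational coefficients has a transcendental meromorphic solution. Together these results give a necessary and sufficient condition for $(\dag)$, with rational coefficients, to have such a solution. If its characteristic grows subexponentially, the solution is a rational function of $z$ and either elliptic functions or a solution of a difference Riccati equation. This extends the theorems of Korhonen and Zhang on $f(z+1)^n=R(z,f)$ to all algebraic equations of first order.
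\end{abstract}

\maketitle

\section{Introduction}

A first order algebraic differential equation with a transcendental meromorphic solution has to be of a very special form. Malmquist \cite{M13} proved that $f'=R(z,f)$, with $R$ rational, must then be a Riccati equation. Steinmetz \cite{St} and Bank and Kaufman \cite{BK} found the six normal forms of $(f')^n=R(z,f)$. The general equation $P(z,f,f')=0$ was treated by Malmquist \cite{M41} and Eremenko \cite{Er}; it reduces to a Riccati equation or to an equation of Weierstrass type.

Difference equations are less rigid. By the work of Shimomura \cite{Sh} and Yanagihara \cite{Ya}, the equation
\begin{equation}\label{explicit}
f(z+1)=R(z,f(z))
\end{equation}
has a nonconstant meromorphic solution whenever the nonconstant rational function $R$ is independent of $z$. Halburd, Korhonen, Liu and Meng \cite{HKLM} proved existence for non-autonomous equations in which $f=0$ is a fixed point with a constant multiplier of modulus greater than one, under a growth condition on the coefficients. A Malmquist type conclusion appears only for slowly growing solutions: if \eqref{explicit} has rational coefficients and a transcendental solution of hyper-order less than one, then it is a difference Riccati equation \cite{Ya}. Ablowitz, Halburd and Herbst \cite{AHH} proposed slow growth of solutions as a discrete counterpart of the Painlev\'e property.

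Korhonen and Zhang \cite{KZ} studied the binomial equation
\begin{equation}\label{binomial}
f(z+1)^n=R(z,f(z))
\end{equation}
with small meromorphic coefficients and $\deg_fR=n$. They reduced it to the linear or Riccati equation or to a short list of normal forms, and solved the autonomous ones by elliptic functions and solutions of Riccati equations. For rational coefficients, Zhang and Korhonen later treated $\deg_fR\ne n$ \cite{ZK1} and supplied a normal form missing from the first list \cite{ZK2}, arriving at thirty equations in all. These are necessary conditions for the existence of a solution, and their proofs depend on the binomial form of \eqref{binomial}.

In this paper we consider the general equation
\begin{equation}\label{main}
P(z,f(z),f(z+1))=0,
\end{equation}
where $P(z,x,y)$ is an irreducible polynomial in $x$ and $y$ with meromorphic coefficients. We show that every admissible solution is a rational function, with small coefficients, of a solution of one of the equations
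\begin{gather*}
g(z\pm1)=R(z,g(z)),\qquad g(z+1)^m=\kappa(z)g(z)^n,\\
m\,p(z+1)=\psi(p(z))+\kappa(z),
\end{gather*}
where in the last one $p$ lies on an elliptic curve and $\psi$ is an isogeny. When the coefficients are rational, the last two equations can be made autonomous and solved explicitly. We prove that the first one then always has a transcendental meromorphic solution. The classification for rational coefficients is therefore necessary and sufficient. We also determine exactly which equations \eqref{main} with rational coefficients have a transcendental solution of finite order.

Section~\ref{prelim} fixes the notation and bounds the genus of the fields generated by a solution. The results are stated and discussed in Section~\ref{results}. The reduction is proved in Section~\ref{ramif} and refined for rational coefficients in Section~\ref{rational}. Section~\ref{existence}, which is independent of these two sections, contains the existence proof.

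\section{Preliminaries}\label{prelim}

We use the standard notation of Nevanlinna theory \cite{La}. In particular, $S(r,f)$ is a quantity that is $o(T(r,f))$ outside a set of finite logarithmic measure. Let $\M$ be the field of meromorphic functions on $\C$ and $\A$ an algebraic closure of $\M$. The elements of $\A$ are algebroid functions: a finite extension of $\M$ is the function field of a finite branched covering of $\C$. We extend the shift $\sigma f(z)=f(z+1)$ to an automorphism of $\A$, and write $\overline f=\sigma f$ and $\underline f=\sigma^{-1}f$.

Let $K\subset\M$ be a field with $\sigma K=K$ which contains $\C$ and the coefficients of $P$, and let $k$ be its algebraic closure in $\A$. A nonconstant solution $f\in\M$ of \eqref{main} is \emph{admissible} if, for each $a\in K$,
\begin{equation}\label{small}
T(r,\sigma^na)=S(r,\sigma^nf)\qquad\text{for all large }n.
\end{equation}
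Every transcendental solution is admissible for $K=\C(z)$. The definition in \cite{KZ} requires \eqref{small} for the coefficients of the equation and all $n\ge0$. In that case the equation shows that the functions $T(r,\sigma^nf)$, $n\geq0$, are comparable outside exceptional sets, so we may take for $K$ the field generated by all shifts of the coefficients.

Condition \eqref{small} passes to algebraic extensions. Hence $f$ is transcendental over $k$, and we may assume that $K$ is algebraically closed in $\M$. Then $k$ and $\M$ are linearly disjoint over $K$.

We need Yamanoi's second main theorem \cite[Theorem~1]{Yam} in the following form. Let $a_1,\dots,a_q$ be distinct meromorphic functions on a finite branched covering of $\C$. Assume that their characteristics, and the counting function of the ramification of the covering, are $S(r,f)$. Then for each $\varepsilon>0$
\begin{equation}\label{smt}
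(q-2-\varepsilon)T(r,f)\le\sum_{i=1}^q\overline N(r,a_i,f)
\end{equation}
outside a set $E$ with $\int_Ed\log\log r<\infty$. By Ullrich's ramification theorem, the assumption on the ramification holds for the common Riemann surface of finitely many small algebroid functions. The next lemma is also due to Yamanoi \cite{Yam}. We include its deduction from \eqref{smt}.

\begin{lemma}\label{genus}
If $f$ is admissible and $F\subset\M$ is a finite extension of $K(f)$, then $kF$ has genus at most one over $k$.
\end{lemma}

\begin{proof}
Suppose that the curve $X$ of $kF$ has genus $\mathfrak g\ge2$, and let $D$ be the degree of $f:X\to\mathbb P^1$. After a constant M\"obius transformation, the branch values $a_1,\dots,a_q$ of $f$ are finite. Their preimage $Z$ has $(q-2)D-2\mathfrak g+2$ points. For large $l$ and $n=(q-2)l-1$, the Riemann--Roch theorem gives a nonzero $u\in kF$ whose divisor is at least $lZ-n(f)_\infty$.

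Let $\mathcal O$ be the integral closure of $k[f]$ in $kF$, and let $u_1,\dots,u_s$ generate the ideal of $Z$ in $\mathcal O$. Then $u$ is a form of degree $l$ in the $u_j$ over $\mathcal O$, and $\prod_i(f-a_i)$ divides each $u_j^D$ in $\mathcal O$. Moreover, $u$ satisfies a monic equation whose $j$-th coefficient is a polynomial in $f$ of degree at most $nj$. These relations, and integral equations for the elements of $\mathcal O$ occurring in them, involve finitely many elements of $k$. After applying a power of $\sigma$ we may assume that all of these are small, and we work on their Riemann surface.

The monic equation gives $T(r,u)\le nT(r,f)+S(r,f)$. Away from the poles of the small functions, an $a_i$-point of $f$ is a zero of every $u_j$, and hence a zero of $u$ of multiplicity at least $l$. Points where two of the $a_i$ agree contribute $S(r,f)$. Thus
\[
\sum_i\overline N(r,a_i,f)\le(q-2-1/l)\,T(r,f)+S(r,f),
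\]
contrary to \eqref{smt}.
\end{proof}

\section{A Malmquist theorem for algebraic difference equations}\label{results}

For a curve $E$ over $k$, let $E^\sigma$ be the curve obtained by shifting its coefficients. If $p\in E(\A)$, then $\overline p\in E^\sigma(\A)$.

\begin{theorem}\label{Tmain}
Let $f$ be an admissible meromorphic solution of \eqref{main}. Then one of the following holds.
\begin{enumerate}
\item[(i)] $f=A(g)$, where $g\in\A$, $A,R\in k(w)$, and
\begin{equation}\label{red1}
\overline g=R(g)\qquad\text{or}\qquad\underline g=R(g).
\end{equation}
\item[(ii)] $f=A(g)$, where $g\in\A$, $A\in k(w)$, and
\begin{equation}\label{red2}
\overline g^{\,m}=\kappa g^n
\end{equation}
with $\kappa\in k^*$ and coprime integers $m\ge2$, $|n|\ge2$.
\item[(iii)] $f=A(p)$, where $E$ is an elliptic curve over $k$, $p\in E(\A)$, $A\in k(E)$, and
\begin{equation}\label{red3}
m\,\overline p=\psi(p)+\kappa
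\end{equation}
with an integer $m\ge1$, an isogeny $\psi:E\to E^\sigma$ and $\kappa\in E^\sigma(k)$.
\end{enumerate}
The ratio $\deg_xP/\deg_yP$ equals $(\deg R)^{\pm1}$, $|n|/m$ and $\deg\psi/m^2$, respectively. In particular, if $\deg_xP=\deg_yP$, then either $g$ satisfies a difference linear or Riccati equation, or {\rm(iii)} holds with $\deg\psi=m^2$.
\end{theorem}

The equations in the main theorem of \cite{KZ} belong to the case $\deg_xP=\deg_yP$. For rational coefficients, \eqref{red1} cannot be restricted any further, as the next theorem shows.

\begin{theorem}\label{Texist}
Let $R\in\C(z,w)$ be nonconstant in $w$. Then each of the equations $\overline g=R(z,g)$ and $\underline g=R(z,g)$ has a transcendental meromorphic solution. If $\deg_wR=1$, there is one of order at most two.
\end{theorem}

We can now characterize the equations with rational coefficients that have a transcendental solution. No algebraic functions of $z$ are needed in the transformations.

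\begin{theorem}\label{Trat}
Let $P\in\C(z)[x,y]$ be irreducible. Equation \eqref{main} has a transcendental meromorphic solution if and only if one of the identities
\begin{align}
P\bigl(z,A(z,w),A(z+1,R(z,w))\bigr)&\equiv0,\label{id1}\\
P\bigl(z-1,A(z-1,R(z,w)),A(z,w)\bigr)&\equiv0,\label{id2}\\
P\bigl(z,A(z,\zeta),A(z+1,\lambda\zeta+c)\bigr)&\equiv0\label{id3}
\end{align}
holds. In \eqref{id1} and \eqref{id2}, $A,R\in\C(z,w)$ are nonconstant in $w$. In \eqref{id3}, $\lambda\ne0$ and $c$ are constants, and $A$ is nonconstant in $\zeta$ and belongs either to $\C(z,e^\zeta)$, with $\lambda\in\mathbb Q\setminus\{\pm1\}$, or to $\C(z,\wp(\zeta),\wp'(\zeta))$ for a Weierstrass function $\wp$.

Moreover, each transcendental solution arises from such an identity. Either $f=A(z,g(z))$, where $g\in\M$ satisfies $\overline g=R(z,g)$ or $\underline g=R(z,g)$, or $f=A(z,h(z))$, where $\overline h=\lambda h+c$. Here $h$ is entire, or else $c=0$ and $h$ is an algebroid function of degree $s\in\{2,3,4,6\}$ with $h^s$ entire.
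\end{theorem}

The analogue of Malmquist's theorem for slowly growing solutions is as follows. It applies in particular to solutions of hyper-order less than one.

\begin{corollary}\label{Cslow}
Let \eqref{main} have rational coefficients and a transcendental meromorphic solution $f$ with
\begin{equation}\label{slow}
\liminf_{r\to\infty}\frac{\log T(r,f)}{r}=0.
\end{equation}
Then either $f\in\C(z,g)$, where $g\in\M$ solves a difference linear or Riccati equation with rational coefficients, or $f\in\C(z,\wp(z),\wp'(z))$ for some Weierstrass function $\wp$.

Such a solution exists if and only if \eqref{id1} holds with $\deg_wR=1$, or \eqref{id3} holds with $\lambda=1$. In that case there is a transcendental solution of order at most two.
\end{corollary}

Two examples illustrate \eqref{id3}. The entire function $f=\cosh h$ with $h=(3/2)^z\sqrt{\sin2\pi z}$ solves $2\overline f^{\,2}-1=4f^3-3f$; here $h$ is branched. Next, let $\wp$ have the period lattice $\Z[i]$, define rational functions $L_\alpha$ by $L_\alpha(\wp(\zeta))=\wp(\alpha\zeta)$, and put $\lambda=(2+i)/(2-i)$. Then $f=\wp(\lambda^z)$ solves
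\[
L_{2-i}(\overline f)=L_{2+i}(f),
\]
an equation of degree five in both variables. Since $\lambda$ is not an algebraic integer, the functions $\wp(\lambda^n\zeta)$, $n\geq0$, have no common period lattice. So the shifts of $f$ generate an infinite extension of $\C(z,f)$, and $f$ has neither of the forms in Corollary~\ref{Cslow}. As $\log T(r,f)=O(r)$, condition \eqref{slow} is sharp, even for equations of equal degrees.

We do not bound the degree of $A$. For the special equation \eqref{binomial}, the lists in \cite{KZ,ZK1,ZK2} remain the more explicit description of the coefficients. We claim no converse of Theorem~\ref{Tmain} for transcendental coefficients.

\section{Restrictions on the ramification of \eqref{main}}\label{ramif}

In this section we prove Theorem~\ref{Tmain}. Put $f_j=\sigma^jf$. The degrees
\[
[K(f_0,\dots,f_{n+1}):K(f_0,\dots,f_n)],\qquad[K(f_{-1},\dots,f_n):K(f_0,\dots,f_n)]
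\]
are finite and do not increase with $n$. For $n\ge n_0$ they have constant values $d_+$ and $d_-$, the limit degrees of difference algebra \cite{Co}. For $i\le j$ let $F_{i,j}=K(f_i,\dots,f_{j+n_0})$, and let $X_{i,j}$ be the smooth projective curve of $kF_{i,j}$. Write $F=F_{0,0}$. For $i'\le i\le j\le j'$ we have
\begin{equation}\label{degrees}
\deg(X_{i',j'}\to X_{i,j})=d_-^{\,i-i'}d_+^{\,j'-j}.
\end{equation}
By Lemma~\ref{genus} and the invariance of the genus under $\sigma$, all these curves have genus at most one. Increasing $n_0$, we may assume that they have the same genus. There are three cases.

\smallskip
\noindent\textbf{Case 1:} the genus is zero, and $d_+=1$ or $d_-=1$.

\noindent\textbf{Case 2:} the genus is one.

\noindent\textbf{Case 3:} the genus is zero, and $d_+,d_-\ge2$.
\smallskip

In Case 1 we have $kF=k(g)$, and $\sigma F\subset F$ or $\sigma^{-1}F\subset F$. This is (i). In the other two cases we construct a differential which is invariant up to a factor. Differentials are taken relative to $k$ and are compared in a common finite extension.

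\begin{lemma}\label{form}
In Cases 2 and 3 there are a finite extension $\widetilde F\subset\A$ of $kF$ and a nonzero differential $\eta$ of $\widetilde F$ with $\sigma\eta\in k^*\eta$, such that either $\widetilde F$ has genus one and $\eta$ is holomorphic, or $\widetilde F=k(g)$ and $\eta=dg/g$. Every automorphism of $\A$ over $\M$ preserves $\widetilde F$ and $k^*\eta$. In Case 2, $\widetilde F=kF$.
\end{lemma}

\begin{proof}
In Case 2 take a nonzero holomorphic differential $\eta$ on $X_{0,0}$. Both $\eta$ and $\sigma\eta$ are holomorphic on the genus one curve $X_{0,1}$, so they are proportional.

Consider Case 3. The first step is a count of the kind used by Pakovich \cite{Pa} for curves $A(x)=B(y)$ of genus zero. Fix $X=X_{i,j}$ and put $U_m=X_{i-m,j}$ and $V_n=X_{i,j+n}$. For $x\in X$, let $\nu_m^-(x)$ and $\nu_n^+(x)$ be the least common multiples of the ramification indices over $x$ of $U_m\to X$ and $V_n\to X$. Each term of these sequences divides the next. Denote their limits in $\mathbb N\cup\{\infty\}$ by $\nu^\pm(x)$.

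By \eqref{degrees}, $X_{i-m,j+n}$ is the normalized fibre product of $U_m$ and $V_n$ over $X$. Let $u\in U_m$ and $v\in V_n$ lie over the same point, with indices $e_u$ and $e_v$. Over $(u,v)$ there are $\gcd(e_u,e_v)$ points, each of index $e_v/\gcd(e_u,e_v)$ over $u$. All the curves have genus zero, so the Riemann--Hurwitz formula gives
\[
\sum_{(u,v)}\bigl(e_v-\gcd(e_u,e_v)\bigr)=2d_+^n-2.
\]
Consequently, with $x$ denoting the image of $u$,
\begin{equation}\label{divides}
\nu_n^+(x)\mid e_u\quad\text{for all but at most $2d_+^n$ points }u\in U_m.
\end{equation}
Insert this in the Riemann--Hurwitz formula for $U_m\to X$, divide by $d_-^m$ and let $m\to\infty$. We obtain $\sum_x(1-1/\nu_n^+(x))\le2$. On the other hand, the fibre of $V_n$ over $x$ has at least $d_+^n/\nu_n^+(x)$ points, so the formula for $V_n\to X$ shows that the same sum is at least $2-2d_+^{-n}$. Hence
\begin{equation}\label{flat}
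\sum_{x\in X}\Bigl(1-\frac1{\nu^+(x)}\Bigr)=2.
\end{equation}

If $\nu^-(x)<\infty$, the number of points of $U_m$ over $x$ tends to infinity with $m$, and \eqref{divides} gives $\nu_n^+(x)\mid\nu^-(x)$. Thus $\nu^+\le\nu^-$, and by symmetry $\nu^+=\nu^-$. Call this function $\nu$. By \eqref{flat}, its values other than $1$ form one of the lists
\[
(\infty,\infty),\quad(2,2,\infty),\quad(2,2,2,2),\quad(3,3,3),\quad(2,4,4),\quad(2,3,6).
\]

We now compare these functions on different curves. Let $y\in X_{0,1}$ lie over $x\in X_{0,0}$ with index $e$. The tower $X_{-m,1}\to X_{0,1}$ is the pull-back of $X_{-m,0}\to X_{0,0}$, so $\nu_m^-(y)=\nu_m^-(x)/\gcd(\nu_m^-(x),e)$. Since $e\mid\nu_1^+(x)$, it follows that
\begin{equation}\label{cover}
e\,\nu(y)=\nu(x),
\end{equation}
also when $\nu(x)=\infty$. In the same way \eqref{cover} holds for $X_{0,1}\to X_{1,1}$.

Let $r$ be the largest finite value of $\nu$ on $X_{0,0}$. All the finite values divide $r$. By \eqref{flat}, there is an $r$-fold differential $\omega=Q(\xi)(d\xi)^r$, where $kF=k(\xi)$, whose order at every point $x$ is $r/\nu(x)-r$. It is unique up to $k^*$. The shift $\sigma\omega$ has the same description on $X_{1,1}$. By \eqref{cover}, both pull back to differentials of order $r/\nu(y)-r$ at every $y\in X_{0,1}$. Hence $\sigma\omega\in k^*\omega$.

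Put $\widetilde F=k(\xi,Q^{1/r})$ and $\eta=Q^{1/r}d\xi$, so that $\sigma\eta\in k^*\eta$. This cyclic covering has degree $r$. Its index is $\nu(x)$ over points with $\nu(x)<\infty$, and it is unramified over the others. Therefore $\eta$ has no zeros. It has two simple poles for the first two lists, and no poles for the remaining four. After multiplying $\eta$ by an element of $k^*$ we obtain the two alternatives.

An automorphism of $\A$ over $\M$ preserves $k$ and fixes each $F_{i,j}$. It therefore preserves $\nu$, and so also $k^*\omega$, $\widetilde F$ and $k^*\eta$.
\end{proof}

Suppose that $\eta=dg/g$. Comparing the residues of $\eta$ and $\sigma\eta$ on the curve of $k(g,\overline g)$, we find that the divisor of $\overline g$ is $n/m$ times that of $g$, with coprime integers $m\geq1$ and $n\ne0$. This gives \eqref{red2}. If $m=1$, all $f_j$ with $j\ge0$ lie in $k(g)$, which contradicts $d_+\ge2$. Similarly $|n|\ne1$. So (ii) holds.

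Suppose that $\widetilde F$ has genus one. Write $\widetilde F=k(p)$, where $p$ is a generic point of an elliptic curve $E$. A nonzero invariant differential of $E\times E^\sigma$ vanishes on the locus of $(p,\overline p)$. This curve therefore does not generate the surface, and so it is a translate of an elliptic subgroup. Passing to the quotient by the subgroup, we get $\psi_1(\overline p)=\psi_0(p)+\kappa_0$ with isogenies $\psi_0,\psi_1$ and a $k$-point $\kappa_0$. Applying the dual of $\psi_1$ gives \eqref{red3}.

Finally, let $u$ and $v$ be algebraic over $k(f)$ and not in $k$. The ratio $\deg u/\deg v$ does not depend on the curve on which it is computed, and it is preserved by $\sigma$. Hence $\deg\overline u/\deg u$ is independent of $u$. For $u=f$ it equals $\deg_xP/\deg_yP$. Taking for $u$ the function $g$, or a coordinate of $p$, gives the three stated values. Theorem~\ref{Tmain} is proved.

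\section{Equation \eqref{main} with rational coefficients}\label{rational}

Let $K=\C(z)$. We keep the notation of Section~\ref{ramif}.

\subsection{Proof of Theorem~\ref{Trat}}
If \eqref{id1} or \eqref{id2} holds, Theorem~\ref{Texist} provides a transcendental solution $A(z,g)$. If \eqref{id3} holds, then $A(z,h)$ is one, with $h=\lambda^z+c/(1-\lambda)$ for $\lambda\ne1$ and $h=cz+e^{2\pi iz}$ for $\lambda=1$.

Conversely, let $f$ be a transcendental solution. In Case 1, Tsen's theorem shows that $F=K(g)$ with $g\in\M$. Then $A$ and $R$ have coefficients in $K$, and \eqref{id1} or \eqref{id2} follows because $g$ is transcendental. We treat Cases 2 and 3 together. Let $\Gamma=\operatorname{Gal}(\A/\M)$.

\smallskip
\emph{The elliptic curve is constant.} Since $\Gamma$ preserves $\widetilde F$, the invariant $j$ of $E$ lies in $k\cap\M=K$. Suppose that it is not constant. In a left half-plane it omits $0$, $1728$ and $\infty$, so $j=J(\tau(z))$, where $J$ is the modular invariant and $\tau$ is holomorphic with $\Im\tau>0$. As $E$ and $E^\sigma$ are isogenous, for each $z$ the number $\tau(z+1)$ is the image of $\tau(z)$ under some element of $GL_2^+(\mathbb Q)$. This group is countable, so one element works for all $z$. The resulting equation continues $\tau$ to an entire function with positive imaginary part. Hence $\tau$ is constant, a contradiction.

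Thus in both (ii) and (iii) we have $\widetilde F=k(p)$ with $p\in G(\A)$, where $G=\C/\Lambda$ is either a constant elliptic curve or the multiplicative group, with $\Lambda=2\pi i\Z$ and $p=g$. In additive notation,
\begin{equation}\label{affine}
m\overline p=\psi p+\kappa,\qquad\kappa\in G(k),
\end{equation}
where $\psi\in\C^*$ and $\psi\Lambda\subset\Lambda$. Put $\lambda=\psi/m$. We are free to translate $p$ by points of $G(k)$.

\smallskip
\emph{The Galois action.} By Lemma~\ref{form}, for $\gamma\in\Gamma$ we have $\gamma p-\chi(\gamma)p\in G(k)$ for a unique $\chi(\gamma)\in\operatorname{Aut}G$. The map $\chi$ is a character whose order $s$ is $1,2,3,4$ or $6$. Applying $\gamma$ to \eqref{affine} gives $\chi(\sigma^{-1}\gamma\sigma)=\chi(\gamma)$. So the fixed field $\M_\chi$ of $\ker\chi$ is stable under $\sigma$. It is the function field of an $s$-sheeted covering $Y$ of $\C$, and the shift lifts to an automorphism of $Y$.

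The field $\M_\chi\cap k$ is a finite extension of $\C(z)$ that is stable under $\sigma$. Its branch points in $\C$ form a finite set invariant under $z\mapsto z+1$, so there are none. Hence
\begin{equation}\label{disjoint}
\M_\chi\cap k=K,
\end{equation}
and $\M_\chi$ and $k$ are linearly disjoint over $K$.

If $s>1$, then $\lambda$ is not a root of unity. Indeed, in Case 2 we have $p\in G(k\M)$, so $\M_\chi\subset k\M$, and $s=1$ by linear disjointness. In Case 3, $\lambda^l=1$ would give $\sigma^lp-p\in G(k)$. The shifts of $f$ would then generate a finite extension of $k(f)$, contrary to $d_+\ge2$.

Choose a finite Galois extension of $\M$ over which $p$ is defined, say of degree $N$. The sum $p_1=\sum\chi(\gamma)^{-1}\gamma p$ over its Galois group satisfies $\gamma p_1=\chi(\gamma)p_1$ and $p_1-Np\in G(k)$. Since $G(k)$ is divisible, we may translate $p$ so that $p_1=Np$. Then $p_1\in G(\M_\chi)$, and by \eqref{disjoint} the point $\kappa_1=m\overline p_1-\psi p_1$ lies in $G(K)$. If $G$ is elliptic, $\kappa_1$ is therefore constant.

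In the multiplicative case, $p_1$ is a meromorphic function on $Y$ with $\overline p_1^{\,m}=\kappa_1p_1^n$. Along an orbit of the shift on $Y$, its orders satisfy $m\,o_{j+1}=n\,o_j$, except at the finitely many zeros and poles of $\kappa_1$. Since $m$ and $|n|$ are coprime and at least two, $p_1$ has only finitely many zeros and poles. If $s=1$ we remove them by dividing $p_1$ by a rational function, which is a translation of $p$. Then $\kappa_1$ has no zeros or poles and is constant. If $s=2$, some $\gamma$ inverts $p_1$ and $\overline p_1$ and fixes $\kappa_1$. So $\kappa_1=\pm1$, and $p_1$ has no zeros or poles.

\smallskip
\emph{Uniformization.} In all cases $p_1:Y\to G$ is now holomorphic and $\kappa_1$ is constant. Let $\theta=N^{-1}p_1^*d\zeta$, where $\zeta$ is the coordinate on $\C/\Lambda$. The shift multiplies $\theta$ by $\lambda$. Hence the periods of $\theta$ form a subgroup of $N^{-1}\Lambda$ invariant under $\lambda^{\pm1}$. This subgroup is zero, because either $Y=\C$ or $\lambda$ is not a root of unity.

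Thus $\theta=dh$ with $h$ holomorphic on $Y$, and $\overline h=\lambda h+c$. If $s>1$, choose $h$ to have trace zero over $\M$. Then $c=0$ and $\gamma h=\chi(\gamma)h$, so $h^s$ is entire.

The point $p'=h\bmod\Lambda$ of $G(\M_\chi)$ differs from $p$ by a constant. By linear disjointness,
\[
f\in k(p')\cap\M_\chi=K(p'),
\]
that is, $f=A(z,h)$ with $A$ as stated. Both $A(z,\zeta)$ and $A(z+1,\lambda\zeta+c)$ are rational functions on $\C/m\Lambda$ with coefficients in $K$, and $h\bmod m\Lambda$ is a generic point over $K$. So \eqref{main} implies \eqref{id3}. \qed

\subsection{Proof of Corollary~\ref{Cslow}}
If $u\in\M$ is algebraic over $\C(z,f)$, then $T(r,u)=O(T(r,f))$. So $u$ cannot satisfy $T(r,u)\ge e^{\delta r}$ for some $\delta>0$ and all large $r$. We apply this to each form of $f$ in Theorem~\ref{Trat}.

Let $g(z\pm1)=R(z,g)$ with $d=\deg_wR\ge2$. Valiron's identity \cite{La} gives $T(r,g(z\pm1))=dT(r,g)+O(\log r)$. By \cite[Lemma~1]{AHH}, for each $\varepsilon>0$ and large $r$ we have $T(r,g(z\pm1))\le(1+\varepsilon)T(r+1,g)+O(1)$. Hence $T(r+1,g)\ge\frac32T(r,g)$ for large $r$, which is impossible. So $d=1$.

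Let $A\in\C(z,e^\zeta)$. Then $u=\cosh h$ is entire. Since $\lambda$ is real and $|\lambda|\ne1$, the function $|\Re h|$ grows exponentially along some forward or backward orbit of the shift. So $\log M(r,u)\ge e^{\delta r}$ for large $r$, which is impossible because $\log M(r,u)\le3T(2r,u)$.

Let $A\in\C(z,\wp,\wp')$. Then $u=\wp(h)^6$ is meromorphic. Average the first main theorem for $u$ over the targets $\wp(\zeta)^6$, using the area measure of $\zeta\in\C/\Lambda$. This gives
\[
\int_1^r\frac{d\rho}{\rho}\iint_{|z|<\rho}|h'|^2\,dx\,dy=O(T(r,u)).
\]
The function $|h|^2$ is single-valued and subharmonic, with Laplacian $4|h'|^2$. By the formulas of Green and Poisson, $M(r/2,h)^2=O(T(r,u))$.

A nonconstant entire function $H$ with $\overline H=\mu H$ is a series $\sum c_ne^{\alpha_nz}$, where $e^{\alpha_n}=\mu$ and $c_ne^{\alpha_nz}=\int_0^1H(z+x)e^{-\alpha_nx}dx$. Some $c_n\alpha_n$ is nonzero, so $M(r,H)\ge e^{\delta r}$ for large $r$. Taking $H=h^s$ excludes $s>1$, and taking $H=h'$ shows that $h$ is linear. Hence $\lambda=1$, and $f$ is rational in $z$ and in elliptic functions of $z$.

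For the converse, use the last assertion of Theorem~\ref{Texist} in the Riccati case. In the elliptic case we may assume $c\ne0$, after adding a period, and then $A(z,cz)$ is a solution of order two. \qed

\section{Equation \eqref{explicit} with rational coefficients}\label{existence}

In this section we prove Theorem~\ref{Texist}. Let $d=\deg_wR$.

\subsection{The case $d=1$}
Existence is classical in this case \cite{Pr}; we give a construction that also bounds the order. It suffices to consider $\overline g=R(z,g)$. Let $B\in GL_2(\C(z))$ be the matrix of $R$, and put $B_0=I$ and $B_{n+1}(z)=B(z+n)B_n(z)$ for $n\in\Z$. Choose $z_0$ not congruent modulo $\Z$ to a pole of $B^{\pm1}$, and for $L>0$ set
\[
Y(z)=\sum_{n\in\Z}B_n(z)^{-1}e^{-L(z+n-z_0)^2}.
\]
Let $\Pi$ be the product of $\sin\pi(z-c)$ over the poles $c$ of $B^{\pm1}$, with multiplicity. Then $\Pi B_n^{-1}$ is entire, with norm at most $(|z|+|n|+2)^{C(|z|+|n|+1)}$. So $\Pi Y$ is entire of order at most two.

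Since $B_{n+1}(z)=B_n(z+1)B(z)$, we have $\overline Y=BY$. Also $Y(z_0)\to I$ as $L\to\infty$, so $\det Y\not\equiv0$ for large $L$. The images of $0$, $1$, $\infty$ and $e^{2\pi iz}$ under the M\"obius transformation $Y$ are four solutions with a transcendental cross ratio. One of them is transcendental.

\subsection{Charts}
Now let $d\ge2$. After replacing $z$ by $-z$ if necessary, the equation is
\begin{equation}\label{back}
\underline w=R(z,w).
\end{equation}
\emph{For the rest of the section we suppose that every meromorphic solution of \eqref{back} is rational}, counting $w\equiv\infty$ as rational.

The proof is modelled on the fact, due to Fatou and Julia, that a rational map of degree at least two has a fixed point which is repelling or has multiplier one. That fact follows from the fixed point index formula \cite[\S12]{Mi}. We carry the formula through a Newton--Puiseux process. The argument is in the spirit of the separatrix theorem of Camacho and Sad \cite{CS} and of its variants in \cite{Ab,Ca}, but does not use them.

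\begin{lemma}\label{countable}
Equation \eqref{back} has at most countably many solutions.
\end{lemma}

\begin{proof}
Let $C\subset\C$ be a countable algebraically closed field over which $R$ is defined. Suppose that $w\in\C(z)\setminus C(z)$ is a solution, and let $C_1$ be the field generated over $C$ by its normalized coefficients. Choose $C_0$ with $C\subset C_0\subset C_1$ such that $C_1$ has transcendence degree one over $C_0$ and $C_0$ is algebraically closed in $C_1$. In the function field $C_1(z)$ over $C_0(z)$, the element $w$ has a positive degree $D$. Then $\underline w$ has degree $D$ and $R(z,w)$ has degree $dD$, a contradiction.
\end{proof}

Put $t=1/z$. Let $\Pu$ and $\widehat\Pu$ be the algebraically closed fields of convergent and of formal Puiseux series in $t$, with the valuation $\ord t=1$. The shift acts on them by $\underline t=t/(1-t)$. We extend $\ord$ to rational functions of a variable $u$ by $\ord\sum a_ju^j=\min\ord a_j$. The \emph{leading part} of a function of order $\alpha$ is its coefficient of $t^\alpha$, an element of $\C(u)$. After a constant M\"obius transformation of $w$, we may assume that all $d+1$ fixed points of $R$ in $\mathbb P^1(\Pu)$ are finite and have nonnegative order.

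Elements of $\Pu$ are regarded as holomorphic functions on
\[
\Omega=\{x+iy:\ x>L,\ |y|<\log x\},
\]
where $L$ is increased whenever necessary. Suppose that a solution is defined on an open set which, for each disc $D$, contains $D+j$ for all large integers $j$. Then \eqref{back} continues it to a meromorphic solution in $\C$. This applies in particular to solutions on $\Omega$.

A \emph{chart} is a new unknown $u$ obtained from $w$ by finitely many constant M\"obius transformations, translations by elements of $\Pu$, and scalings by rational powers of $t$. In a chart we write the equation as
\[
\underline u=u+V(u),\qquad V\in\Pu(u).
\]
The translation $u=a+U$ replaces $V$ by $V(a+U)+a-\underline a$. The scaling $u=t^\beta U$ replaces it by
\begin{equation}\label{scale}
V_\beta(U)=(1-t)^\beta t^{-\beta}V(t^\beta U)+\bigl((1-t)^\beta-1\bigr)U.
\end{equation}
We call a chart \emph{slow} if $\ord V\ge1$. Then $V=tv(u)+W(u)$ with $v\in\C(u)$ and $\ord W>1$. Under constant M\"obius transformations, $v$ transforms as the vector field $v\,\partial_u$ on the sphere. The \emph{eigenvalue} of this field at a zero $u_0$ is $v'(u_0)$, computed in the coordinate $1/u$ if $u_0=\infty$.

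\subsection{Exclusion of slow charts}

\begin{lemma}\label{hyperbolic}
In a slow chart, $v\not\equiv0$ and all eigenvalues have nonzero real part. This remains true if the last scaling is allowed a real exponent $\beta$, so that the coefficients lie in $\Pu(t^\beta)$.
\end{lemma}

\begin{proof}
First consider an equation $\underline U=H(z,U)$, where $H=U+O(|t|^{1+\varepsilon})$ is holomorphic for $z\in\Omega$ and $|U|<1$. For $|U_0|<1/4$, the compositions
\begin{equation}\label{compose}
H(z+1,\cdot)\circ H(z+2,\cdot)\circ\cdots\circ H(z+j,\cdot)(U_0)
\end{equation}
stay in $|U|<1/2$ and converge as $j\to\infty$. Indeed, the errors are summable, and by Cauchy's estimate the Lipschitz constants have a bounded product. The limit is a solution which tends to $U_0$ as $z\to\infty$. So such an equation has uncountably many solutions.

Let $Q$ be the leading part of the denominator of $W$. There is $\delta\in(0,1)$ such that $W=O(|t|^{1+\delta})$ for $z\in\Omega$ and bounded $u$ with $|Q(u)|\ge|t|^\delta$. If $v\equiv0$, the first paragraph applies on a disc where $Q\ne0$, contrary to Lemma~\ref{countable}.

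Suppose that some eigenvalue has real part zero, and move the zero to $u=0$. Then $v=cu^{l+1}+\cdots$ with $c\ne0$, where either $l=0$ and $\Re c=0$, or $l\ge1$. The equation $\Theta'=-v(\Theta)$ has a solution on a half-strip $\Re\tau>\tau_0$, $|\Im\tau|<2$, with the following properties: its values lie in a prescribed small neighbourhood of $0$, it is injective on discs of some fixed radius, and $|\Theta(\tau)|\ge|\tau|^{-2}$. For $l=0$, take a small multiple of $e^{-c\tau}$ in a coordinate that linearizes the field. For $l\ge1$, the function $\tau=-\int du/v$ has derivative $1+o(1)$ with respect to $u^{-l}/(lc)$. It can therefore be inverted on the half-strip, and $\Theta\sim(lc\tau)^{-1/l}$.

Put $u=\Theta(\log z+U)$ with $|U|<1$. Both $|Q(u)|$ and $|v(u)|$ are bounded below by a negative power of $\log|z|$, and $\Theta''$ is bounded. Hence
\[
u+V(u)=\Theta\bigl(\log(z-1)+U\bigr)+O(|t|^{1+\delta}).
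\]
Since $|\Theta'|\ge|t|^{\delta/4}$ at the points concerned, Rouch\'e's theorem shows that the right side equals $\Theta(\log(z-1)+H(z,U))$, with $H=U+O(|t|^{1+\delta/2})$ holomorphic. Distinct small values of $U_0$ give distinct solutions $u$, again contradicting Lemma~\ref{countable}.
\end{proof}

\begin{lemma}\label{noslow}
No chart is slow.
\end{lemma}

\begin{proof}
In a slow chart, call a zero of the vector field a \emph{sink} if its eigenvalue has positive real part. The form $du/v$ has at least one pole. By Lemma~\ref{hyperbolic} its poles are simple, and their residues, the reciprocals of the eigenvalues, have nonzero real part. The residues sum to zero, so a sink exists.

Among the slow charts with a sink at $u=0$, choose one with the least number $\ell$ of poles of $V$ of positive order, counted with multiplicity. A translation by $a$ with $\ord a>0$ changes neither $v$ nor $\ell$, since $\ord(a-\underline a)>1$.

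Put $c=v'(0)$. Among the zeros and poles of $V$ of positive order there is exactly one more zero than there are poles. Let $\beta_1\in(0,\infty]$ be the least of their orders. Factor $V$ into linear factors and use \eqref{scale}. For real $\beta$ with $0<\beta\le\beta_1$ we find that $\ord V_\beta\geq1$, and that the coefficient of $t$ in $V_\beta$ is
\[
v_\beta(U)=(c-\beta)U+O(1),\qquad U\to\infty.
\]
So either $v_\beta\equiv0$, or the field has a zero at infinity with eigenvalue $\beta-c$. By Lemma~\ref{hyperbolic}, $\beta\ne\Re c$ for all such $\beta$. Hence $\beta_1<\Re c$.

In the slow chart $u=t^{\beta_1}U$, infinity is not a sink, so there is a finite sink $U_0$. Every pole of $V_{\beta_1}$ with $\ord(U-U_0)>0$ comes from one of the $\ell$ poles above. By minimality, all $\ell$ of them occur. After translating by $U_0$ we can therefore repeat the step indefinitely.

Suppose that $\ell=0$, and let the coefficients of $V$ be Laurent series in $t^{1/q}$. The only zero of positive order is also such a series, so $\beta_1\in q^{-1}\Z$. Moreover $v_{\beta_1}$ is linear, and the new eigenvalue is $c-\beta_1$. Thus $q$ never changes, while the real part of the eigenvalue decreases by at least $1/q$ at each step and stays positive. This is impossible.

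Suppose that $\ell\ge1$. Translate at the outset so that $u=0$ is a pole of $V$, and again let the coefficients be Laurent series in $t^{1/q}$. Then $U_0=0$ at every step, and we obtain slow charts $u=t^{b_j}U$ with $0=b_0<b_1<\cdots$. Each $b_{j+1}$ is the order of a zero or pole of $(1-t)^{b_j}(u+V(u))-u$. The numerator and denominator of this function have degree at most $d+1$, so $q(d+1)!\,b_{j+1}\in\Z$. Hence $b_j\to\infty$. But $V$ has a pole at $0$, so $\ord V_b<0$ for large $b$, a contradiction.
\end{proof}

\subsection{Formal solutions}
Let $\widehat w\in\widehat\Pu$ satisfy \eqref{back}, and put $\widehat\lambda=\partial_wR(z,\widehat w)$. Consider a chart $w=a+t^nU$ in which $\widehat U=t^{-n}(\widehat w-a)$ has nonnegative order. For every sufficiently large integer $n$, Taylor's formula at $\widehat w$ gives the equation in the form
\begin{equation}\label{taylor}
\underline U=\underline{\widehat U}+\widehat\lambda(1-t)^n(U-\widehat U)+\mathcal E(U),
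\end{equation}
where $\ord\mathcal E\ge2$ and all finite poles of $\mathcal E$ have negative order.

\begin{lemma}\label{formal}
Every solution $\widehat w\in\widehat\Pu$ is a Laurent series in $t$. The series $\widehat\lambda$ is a power series whose constant term $\lambda_0$ satisfies $|\lambda_0|\le1$ and $\lambda_0\ne1$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the sum of the terms of $\widehat\lambda$ of order less than two. Take for $a$ a sufficiently long truncation of $\widehat w$, depending on $n$. Then \eqref{taylor} becomes
\begin{equation}\label{linear}
\underline U=H(z,U)=\lambda(1-t)^nU+O(|t|^2),
\end{equation}
where the error term is holomorphic, and the estimate uniform, for $z\in\Omega$ and $|U|\le2$.

For real $z$, $|\lambda|^2$ is a finite real Puiseux sum. If $\lambda$ is bounded, then $\lambda(z)-\lambda(\Re z)=o(|t|)$ on $\Omega$. It follows that on $\Omega$ either
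\[
\text{(a)}\quad|\lambda|\ge1+|t|^\alpha\ \text{ for some }\alpha\in(0,1),\qquad\text{or}\qquad\text{(b)}\quad|\lambda|\le1+C|t|.
\]

We exclude (a) by a non-autonomous form of Koenigs' linearization. By Rouch\'e's theorem, $H(z+1,\cdot)$ has a holomorphic inverse branch $S_z$ which maps the unit disc into itself and also maps the disc $|U|\le1/2$ into itself. It satisfies $|S_z'|\le1-|t|$ and $S_z''/S_z'=O(|t|^2)$. Put $S_z^j=S_{z+j-1}\circ\cdots\circ S_z$ and define $\phi_z$ on the unit disc by
\[
\phi_z(0)=0,\qquad\phi_z'(U)=\prod_{j\ge0}\frac{S_{z+j}'(S_z^j(U))}{S_{z+j}'(S_z^j(0))}=1+O(|t|).
\]
Then $\phi_z$ is univalent and its image contains the disc of radius $3/4$. Comparing derivatives gives $\phi_{z+1}\circ S_z=\mu(z)\phi_z+b(z)$, with $\mu$ and $b$ holomorphic on $\Omega$ and $\mu$ free of zeros.

The equation $\overline y=\mu y+b$ defines a holomorphic affine line bundle over $\C/\Z$. Such a bundle over an open Riemann surface is trivial \cite[\S\S26,\,30]{Fo}. So the equation has uncountably many holomorphic solutions $y$ on $\Omega$. For each of them,
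\[
y(z+j)-\phi_{z+j}(S_z^j(0))=\phi_{z+j}'(S_z^j(0))\,(S_z^j)'(0)\,y(z)\longrightarrow0
\]
locally uniformly as $j\to\infty$. Hence, for each disc $D$, the function $U(z)=\phi_z^{-1}(y(z))$ is defined on $D+j$ for all large $j$, and it solves \eqref{linear}. This contradicts Lemma~\ref{countable}.

Thus (b) holds, so $\ord\widehat\lambda\geq0$ and $|\lambda_0|\le1$. For large $n$, the map $H(z,\cdot)$ sends the closed unit disc into itself with Lipschitz constant at most $1-|t|$. Since $\sum_j|z+j|^{-1}=\infty$, the compositions \eqref{compose} converge to a solution with $|U|\le1$. The corresponding solution $w=a+O(|t|^n)$ is rational by our assumption. So $\widehat w$ has no fractional exponent less than $n$. As $n$ is arbitrarily large, $\widehat w$ and $\widehat\lambda$ are Laurent series. Finally, if $\lambda_0=1$, the chart \eqref{linear} would be slow.
\end{proof}

\subsection{The index formula}
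In a chart, the \emph{cluster} at $u_0\in\C$ consists of the zeros of $V$ with $\ord(u-u_0)>0$. Its size $N(u_0)$, counted with multiplicity, is the multiplicity of $u_0$ as a root of the leading part of the numerator of $V$.

Suppose that $\ord(u-u_0)\ge\beta>0$ throughout a cluster of size $N\ge1$, and pass to the chart $u=u_0+t^\beta U$. By \eqref{scale}, the new function $V_\beta$ differs from
\begin{equation}\label{untwisted}
W(U)=(1-t)^\beta t^{-\beta}V(u_0+t^\beta U)
\end{equation}
by a polynomial of order one. By Lemma~\ref{noslow}, $\ord W=\ord V_\beta<1$. So, over their common denominator, the numerators of $W$ and $V_\beta$ have the same leading part. Therefore $W$ and $V_\beta$ have clusters at the same points and of the same sizes, and these sizes add up to $N$.

Suppose that we repeat this step indefinitely, each time choosing a nonempty cluster, and that the exponents have bounded denominators. We obtain charts $w=a_j+t^{n_j}U$ in which $n_j\to\infty$ and $a_j$ converges to some $\widehat w\in\widehat\Pu$. In each of them $V$ has a zero $U_j$ of nonnegative order, that is,
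\[
R(z,a_j+t^{n_j}U_j)=\underline{a}_j+\underline t^{\,n_j}U_j.
\]
Letting $j\to\infty$ in the topology of the valuation shows that $\widehat w$ is a formal solution.

Call a chart \emph{integral} if it has the form $w=c_0+\dots+c_{n-1}t^{n-1}+t^nu$, with an integer $n\ge0$ and $c_j\in\C$.

\begin{lemma}\label{integral}
In an integral chart, every zero in the cluster at $u_0$ satisfies $\ord(u-u_0)\ge1$.
\end{lemma}

\begin{proof}
We run Newton's algorithm. Given a nonempty cluster in a chart whose coefficients are Laurent series in $t^{1/q}$, let $\beta'$ be the least value of $\ord(u-u_0)$ in the cluster. If $\beta'\ge1/q$, take $\beta=1/q$ and choose any nonempty cluster in the new chart. If $\beta'<1/q$, take $\beta=\beta'$ and choose a nonempty cluster at some $U_0\ne0$.

In the second case, conjugating the zeros of $V$ over the Laurent series in $t^{1/q}$ gives another cluster at $\omega U_0$, for some root of unity $\omega\ne1$. So the size of the chosen cluster drops. The second case therefore occurs only finitely often, the denominators stay bounded, and we obtain a formal solution. If the lemma were false, the first step, with $q=1$, would be of the second kind. The formal solution would then contain a fractional power of $t$, contrary to Lemma~\ref{formal}.
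\end{proof}

In an integral chart, $\ord V$ is an integer, and so $\ord V\le0$ by Lemma~\ref{noslow}. Hence, for small $\varepsilon>0$, the limit
\[
I(u_0)=\lim_{t\to0}\frac{-1}{2\pi i}\int_{|u-u_0|=\varepsilon}\frac{du}{V(u)}
\]
exists. For small $t$ the circle encloses precisely the zeros in the cluster at $u_0$. In particular, $I(u_0)=0$ if the cluster is empty.

By Lemma~\ref{integral} we may take $\beta=1$ in \eqref{untwisted}, and the new chart is again integral. On a fixed large circle $|U|=\rho$ we have
\[
\frac1{V_1}-\frac1W=\frac{W-V_1}{V_1W}=O(|t|),
\]
while the residue theorem gives
\[
\int_{|U|=\rho}\frac{dU}{W}=\frac1{1-t}\int_{|u-u_0|=\varepsilon}\frac{du}{V}.
\]
Thus $I(u_0)$ is the sum of the numbers $I$ over the clusters of the new chart. We have already seen that the same holds for $N(u_0)$.

In the initial chart, $V=R-w$ has $d+1$ zeros, all of nonnegative order, and $V\sim-w$ as $w\to\infty$. Therefore
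\[
\sum I=1<\frac{d+1}2=\frac12\sum N.
\]
So some cluster has $\Re I<N/2$, and such a cluster is not empty. By additivity we can continue, obtaining integral charts for all $n$, each with a cluster at a point $c_n$ for which $\Re I<N/2$. These charts determine a formal solution $\widehat w=\sum c_nt^n$.

By \eqref{taylor} and Lemma~\ref{formal}, for large $n$ the function $V$ in the $n$-th chart has order zero and leading part $(\lambda_0-1)(U-c_n)$, and it has no poles of nonnegative order. Hence $N=1$ and $I=1/(1-\lambda_0)$. Since $|\lambda_0|\le1$, this gives $\Re I\ge1/2=N/2$, a contradiction. Equation \eqref{back} therefore has a transcendental meromorphic solution, and Theorem~\ref{Texist} is proved.

\end{document}
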